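\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\rank}{rank}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\newtheorem*{introA}{Theorem~\ref{main}}
\newtheorem*{introB}{Corollary~\ref{hyp}}
\newtheorem*{introC}{Theorem~\ref{coamenable}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\title{\em Measure equivalence of mapping tori detects irreducible monodromies}
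\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that irreducibility of an injective free group endomorphism is a measure equivalence invariant of its mapping torus, among endomorphisms that have no periodic cyclic free factor and whose image lies in no proper free factor. Both restrictions are needed, and the first is automatic for word-hyperbolic mapping tori. This strengthens Mutanguha's theorem that being irreducible and atoroidal is a commensurability invariant. The invariance comes from a statement about arbitrary countable groups: if a group is measure equivalent to the mapping torus of an infinite-order irreducible endomorphism, then all of its nonamenable subgroups of cost one are co-amenable.
\end{abstract}
\maketitle

\section{Introduction}

By Thurston's hyperbolization theorem \cite{Thu82}, the fundamental group of the mapping torus of a {\it pseudo-Anosov} homeomorphism is a lattice in $\Isom(\mathbb H^3)$. Two such lattices need not be commensurable. They do, however, act on $\Isom(\mathbb H^3)$ from opposite sides with fundamental domains of finite measure, and so they are {\it measure equivalent} in the sense of Gromov \cite{Gro93}. Measure equivalence, like quasi-isometry, is a coarsening of commensurability, and one can ask how much it remembers about a monodromy. We study this question for the mapping tori $F*_\phi$ of injective endomorphisms of free groups, where {\it irreducible} endomorphisms take the place of pseudo-Anosovs.

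Call an injective endomorphism {\it minimal} if its image lies in no proper free factor. Mutanguha \cite{Mut21} proved that, for minimal endomorphisms, being irreducible and atoroidal is a commensurability invariant of the mapping torus. Our main result replaces commensurability with measure equivalence. No integrability condition is placed on the coupling.

\begin{introA}
Let $\phi:F\to F$ and $\psi:F'\to F'$ be minimal injective endomorphisms with no periodic cyclic free factors, and assume that $F*_\phi$ and $F'*_\psi$ are measure equivalent. Then $\phi$ is irreducible if and only if $\psi$ is.
\end{introA}

\begin{rmk*}
Neither restriction can be dropped. Without minimality, irreducibility is not even an isomorphism invariant \cite[Section~1]{Mut21}. For the other restriction, compare a pseudo-Anosov on a surface with one boundary component to a pseudo-Anosov that preserves each of two boundary components. The first induces an irreducible automorphism and the second a reducible one, yet both mapping tori are lattices in $\Isom(\mathbb H^3)$.
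\end{rmk*}

A periodic cyclic free factor obstructs word-hyperbolicity, so we get the following corollary. Commensurable groups are both measure equivalent and quasi-isometric; hence the corollary contains Mutanguha's theorem.

\begin{introB}
Let $\phi$ and $\psi$ be minimal injective endomorphisms with measure equivalent mapping tori. Assume that the mapping tori are both word-hyperbolic, or that they are quasi-isometric. Then $\phi$ is irreducible and atoroidal if and only if $\psi$ is.
\end{introB}

Cost and $\ell^2$-Betti numbers do not separate these groups: every mapping torus has cost one and vanishing $\ell^2$-Betti numbers. What separates them is the size of their {\it subgroups} of cost one.

\begin{introC}
Let $\phi:F\to F$ be an infinite-order irreducible endomorphism and let $L$ be a countable group that is measure equivalent to $F*_\phi$. Then every nonamenable subgroup of $L$ with cost one is co-amenable in $L$.
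\end{introC}

Taking $\phi$ to be induced by a pseudo-Anosov, this applies to every group that is measure equivalent to a lattice in $\Isom(\mathbb H^3)$. For the endomorphisms in Theorem~\ref{main}, the property characterizes irreducibility (Theorem~\ref{char}).

The invariance problem was raised by Dowdall--Kapovich--Leininger \cite{DKL17}, who showed that being irreducible and atoroidal is shared by the fibrations in one component of the BNS-invariant. Masai--Mineyama \cite{MM17} treated commensurations that respect the fibers, and Mutanguha \cite{Mut21} treated all commensurations. More recently, Dowdall--Guerch--Gupta--Mutanguha--Uyanik \cite{DGGMU26} proved that the lamination depth of an automorphism is a commensurability invariant as well. Each of these results starts from an isomorphism between finite index subgroups. Measure equivalence of free-by-cyclic groups is one of the topics of the problem list \cite[Section~3]{AIM}, but we know of no earlier result relating it to irreducibility.

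Our plan is modeled on Mutanguha's. He shows that, for an irreducible and atoroidal monodromy, a finitely generated noncyclic subgroup with Euler characteristic zero has finite index. His proof uses the presentations of Feighn--Handel \cite{FH99} and a descendant of the theorem of Bestvina--Feighn--Handel that a finitely generated subgroup of infinite index cannot carry a leaf of the attracting lamination \cite[Proposition~2.4]{BFH97}. In Theorem~\ref{coamenable}, cost one replaces Euler characteristic zero and co-amenability replaces finite index.

The proof has to be different, because a measure equivalence turns a subgroup of $L$ into an equivalence relation whose generators need not have integrable length in $F*_\phi$. We therefore count branch points and ignore lengths. A train track map defines a Markov chain on edges, and a subtree of the fiber traps some of its trajectories. The mass of these trajectories is bounded by a multiple of the number of branch points of the subtree, however far apart they are. Gaboriau's theorem on treeings \cite{Gab00} bounds this number by a multiple of the cost, and so cost one forces the chain to be recurrent. The estimate is similar in spirit to Canary's bound on the bottom of the spectrum of a hyperbolic $3$-manifold in terms of the Euler characteristic of its convex core boundary \cite{Can92}.

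\medskip
\noindent{\bf Outline.} Section~\ref{defs} fixes terminology and states the results we quote. The Markov chain is introduced in Section~\ref{traj} and its recurrence is proved in Section~\ref{costone}. Section~\ref{irred} deduces the theorems above. Section~\ref{qi} explains what is left open, including Mutanguha's conjecture on quasi-isometries. Two lemmas on train tracks are proved in Appendix~\ref{app}.

\section{Definitions and Preliminaries}\label{defs}

Throughout, $F$ and $F'$ are free groups of finite rank at least $2$ and endomorphisms are injective. The {\bf mapping torus} of $\phi:F\to F$ is
\[ G=F*_\phi=\langle\, F,t \mid t^{-1}at=\phi(a),\ a\in F\,\rangle. \]
Let $p:G\to\mathbb Z$ send $F$ to $0$ and $t$ to $1$. Its kernel is the increasing union of the subgroups $t^kFt^{-k}$, $k\ge0$. Hence, for each $g\in G$,
\begin{equation}\label{merge}
g\,t^{k-p(g)}\in t^kF\qquad\text{for all sufficiently large }k.
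\end{equation}

A nontrivial free factor $A\le F$ is {\bf periodic} if $\phi^n(A)$ lies in a conjugate of $A$ for some $n\ge1$. We call $\phi$ {\bf reducible} if $F=A_1*\cdots*A_k*A'$, where $k\ge1$ and the $A_i$ are nontrivial proper free factors such that $\phi(A_i)$ lies in a conjugate of $A_{i+1}$ (indices mod $k$). Otherwise it is {\bf irreducible}. So a reducible endomorphism has a periodic proper free factor. We say $\phi$ is {\bf atoroidal} if no iterate fixes a nontrivial conjugacy class, {\bf infinite-order} if no iterate is an inner automorphism, and {\bf minimal} if $\phi(F)$ lies in no proper free factor.

A {\bf train track representative} of $\phi$ is a self-map $f_0:\Gamma\to\Gamma$ of a finite connected core graph that induces $\phi$, sends vertices to vertices, and has all iterates locally injective on edges. A path or turn is {\bf legal} if all iterates are locally injective on it. The {\bf Whitehead graph} at a vertex joins two half-edges when some path $f_0^n(e)$, with $e$ an edge, crosses the turn between them. The representative is {\bf clean} if its transition matrix is primitive and its Whitehead graphs are connected.

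\begin{thm}\label{known}
Let $\phi$ be irreducible and infinite-order.
\begin{enumerate}
\item It has a clean representative \textup{(\cite{BH92}, \cite[Section~2]{Mut20})}.
\item Either $F*_\phi$ is word-hyperbolic, or $\phi$ is an automorphism induced by a pseudo-Anosov homeomorphism of a compact surface with nonempty boundary.
\end{enumerate}
\end{thm}

Part (2) is due to Mutanguha \cite{Mut20} when $\phi$ is not surjective and to Brinkmann \cite{Bri00} when $\phi$ is an atoroidal automorphism. The remaining case is \cite[Appendix~A]{Mut21}.

{\it Until the end of Section~\ref{costone}, and in the appendix, $\phi$ is irreducible and infinite-order, $G=F*_\phi$, and $f_0:\Gamma\to\Gamma$ is a clean representative.} Let $\lambda>1$ be its Perron--Frobenius eigenvalue. Choose edge lengths $|e|\ge1$ so that $f_0$ stretches each edge uniformly by $\lambda$. Let $T$ be the universal cover of $\Gamma$ and $\tilde f:T\to T$ the lift with $\tilde f(ax)=\phi(a)\tilde f(x)$. Define a forest $\TT$ and a map $f:\TT\to\TT$ by
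\[ \TT=(G\times T)/\{(ga,x)\sim(g,ax): a\in F\},\qquad f[g,x]=[gt,\tilde f(x)]. \]
The components of $\TT$ are copies of $T$, with metric $d$. The group $G$ acts freely on $\TT$ from the left, with quotient $\Gamma$, and the action commutes with $f$.

On each component, $f$ is a $\lambda$-Lipschitz quasi-isometric embedding, so it induces a continuous injection on ends. By bounded cancellation \cite[Lemma~II.2.4]{DV96}, there is a constant $B$ such that
\begin{equation}\label{bcc}
f([x,y])\text{ lies in the $B$-neighborhood of }[f(x),f(y)]
\end{equation}
for all points or ends $x,y$ of one component. If $\Lambda$ is a set of ends of one component, then $\Hull(\Lambda)$ is the union of the lines joining its points. The {\bf branch points} of this tree are the medians of triples of distinct points of $\Lambda$. A {\bf natural edge} is a segment joining two branch points and having none in its interior. If $u_k$ is the median of the $f^k$-image of a fixed triple of ends, then \eqref{bcc} gives
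\begin{equation}\label{median}
d(f(u_k),u_{k+1})\le B.
\end{equation}

The next two lemmas are the only places where the proof of Theorem~\ref{coamenable} uses Theorem~\ref{known}(2). They involve no measure theory, and we postpone their proofs to the appendix. A {\bf perfect} set of ends is a nonempty closed set with no isolated points.

\begin{lem}\label{spacing}
There is a constant $K$ such that, for every edge $e$ of $\Gamma$ and every $n$, distinct occurrences in $f_0^n(e)$ of an oriented path with $r$ edges begin at least $r/K$ edges apart.
\end{lem}

\begin{lem}\label{legal}
If $\Lambda$ is a perfect set of ends of a component of $\TT$, then the trees $\Hull(f^k\Lambda)$, $k\ge0$, contain legal segments of unbounded length.
\end{lem}

We turn to measured group theory. Measure spaces are standard and $\sigma$-finite, and null sets are discarded freely. Countable groups $L$ and $G$ are {\bf measure equivalent} if there is a nonzero measure space $\Omega$, called a {\bf coupling}, with commuting free measure-preserving actions of $L$ on the left and $G$ on the right, each having a Borel fundamental domain of finite measure.

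Let $\cR$ be a measure-preserving Borel equivalence relation with countable classes on $(Z,m)$. A {\bf graph in $\cR$} is a Borel graph $\Phi$ on $Z$ whose edges join equivalent points, and its cost is $c(\Phi)=\frac12\int\deg_\Phi dm$. It {\bf generates} $\cR$ if its components are the $\cR$-classes. When $0<m(Z)<\infty$, the infimum of the costs of generating graphs is $\cost(\cR)$, and we say $\cR$ has {\bf cost one} if its classes are infinite and $\cost(\cR)=m(Z)$. The cost of an infinite countable group is the infimum of the costs of the orbit relations of its free probability-measure-preserving (p.m.p.) actions.

\begin{thm}[\cite{Gab00}; see also \cite{KM04}]\label{gab}
Let $\cR$ be as above, with $m(Z)<\infty$.
\begin{enumerate}
\item If $\Phi$ generates $\cR$ and has no cycles, then $c(\Phi)=\cost(\cR)$.
\item If $U\subset Z$ meets every class, then $\cost(\cR|_U)-m(U)=\cost(\cR)-m(Z)$. When the classes are infinite, there are such sets $U$ of arbitrarily small measure and $\cost(\cR)\ge m(Z)$.
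\item The cost of a group $H$ is attained by some free p.m.p.\ action and by all p.m.p.\ extensions of that action. It is at most the rank of $H$, and $\cost(H')-1=[H:H'](\cost(H)-1)$ when $H'\le H$ has finite index.
\end{enumerate}
\end{thm}

Cost is additive over invariant subsets, so (2) shows that cost one passes to the restriction of $\cR$ to any set of positive measure.

The relation $\cR$ is {\bf amenable} if there are probability measures $q_{n,z}$ on the class of $z$, depending measurably on $z$, such that $\|q_{n,z}-q_{n,z'}\|_1\to0$ for equivalent $z,z'$. We need three standard facts \cite{ADR00,KM04}. An increasing union of amenable relations is amenable. A relation is amenable if it has a cocycle to $\mathbb Z$ with amenable kernel. Lastly, the orbit relation of a free p.m.p.\ action of a nonamenable group is nonamenable on every set of positive measure.

A subgroup $H\le L$ is {\bf co-amenable} if there are probability measures $q_n$ on $L/H$ with $\|lq_n-q_n\|_1\to0$ for all $l\in L$. Equivalently, the action on $L/H$ has F\o lner sets.

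\section{Trajectories and Branch Points}\label{traj}

A {\bf trajectory} is a sequence $s=(s_n)_{n\in\mathbb Z}$ of unoriented edges of $\TT$ with $s_{n+1}\subset f(s_n)$ for all $n$. The shift is $(\sigma s)_n=s_{n+1}$. The {\bf leaf} of $s$ is
\[ \ell(s)=\bigcup_{n\ge0}f^n(s_{-n}), \]
an increasing union of legal segments containing $s_0$.

The second Perron--Frobenius eigenvector of the transition matrix gives positive $G$-invariant weights $\mu(e)$ on the edges of $\TT$, and we have
\[ \sum_{e':\,e'\subset f(e)}|e'|=\lambda|e|,\qquad \sum_{e:\,e'\subset f(e)}\mu(e)=\lambda\mu(e'). \]
These identities are the consistency conditions for the measure $\nu$ on trajectories defined by
\[ \nu\{s_i=e_i,\ldots,s_j=e_j\}=\mu(e_i)\,|e_j|\,\lambda^{i-j} \]
whenever $e_{n+1}\subset f(e_n)$ for $i\le n<j$. This is the lift of the Parry measure. It is $\sigma$-finite and invariant under $G$ and the shift. It is also Markov: given $s_0$, the past and the future are independent.

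\begin{lem}\label{connected}
The equivalence relation on the edges of $\TT$ generated by $e\sim e'$ for $e'\subset f(e)$ has a single class.
\end{lem}
\begin{proof}
If two edges form a turn that projects to an edge of a Whitehead graph, then both lie in $f^n(e)$ for some edge $e$ of $\TT$, so they are equivalent. The Whitehead graphs are connected; hence all edges at a vertex, and then all edges in a component, are equivalent. The components are indexed by $G/F$, and $f$ maps the component $gF$ into the component $gtF$ for every $g$. The lemma follows because $F$ and $t$ generate $G$.
\end{proof}

For a geodesic edge path $\alpha$ in $\TT$ and $0<\delta\le1$, let $\cE_\delta(\alpha)$ be the set of trajectories $s$ such that $s_0\subset\alpha$ and $\ell(s)\cap\alpha$ has length at least $\delta|\alpha|$. The next bound does not depend on the length of $\alpha$, which is why we will need no integrability.

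\begin{lem}\label{mass}
There is a constant $C$ such that $\nu(\cE_\delta(\alpha))\le C/\delta$ for all $\alpha$ and $\delta$.
\end{lem}
\begin{proof}
Let $\gamma$ be an oriented geodesic edge path with $r$ edges, the first of which is $e$. A trajectory is determined between times $-n$ and $0$ by $s_{-n}$ and $s_0$, so
\[ \nu\{s_0=e,\ \gamma\subset f^n(s_{-n})\}=\lambda^{-n}|e|\sum_{e':\,\gamma\subset f^n(e')}\mu(e'). \]
As $G$ acts freely, distinct edges $e'$ in the sum give distinct occurrences of the projection of $\gamma$ in the $f_0^n$-images of the oriented edges of $\Gamma$. By Lemma~\ref{spacing}, there are $O(1+\lambda^n/r)$ such occurrences. Letting $n\to\infty$, we find a constant $C_0$, independent of $\gamma$, with
\[ \nu\{s_0=e,\ \gamma\subset\ell(s)\}\le C_0/|\gamma|. \]

Now fix an edge $e\subset\alpha$. In each of the two directions, take the shortest edge path in $\alpha$ that begins with $e$ and has length at least $\delta|\alpha|/2$, if there is one. If $s\in\cE_\delta(\alpha)$ and $s_0=e$, then $\ell(s)$ contains one of these paths. Such trajectories therefore have measure at most $4C_0/(\delta|\alpha|)$. Sum over the at most $|\alpha|$ edges of $\alpha$.
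\end{proof}

\begin{defn}
Let $\Lambda$ be a set of ends of a component of $\TT$. A trajectory $s$ is {\bf $\delta$-trapped} by $\Lambda$ if $\Hull(\Lambda)$ has branch points $u,v$ such that $\ell(s)\cap[u,v]$ contains $s_0$ and extends at least $\delta\,d(u,v)$ beyond it on each side. The set of these trajectories is $\cE_\delta(\Lambda)$.
\end{defn}

Clearly $\cE_\delta(\Lambda)$ grows when $\Lambda$ grows or $\delta$ shrinks. If $s,u,v$ are as in the definition, then $s_0$ lies in a natural edge $\alpha\subset[u,v]$, and $\ell(s)$ contains the $\delta|\alpha|$-neighborhood of $s_0$ in $\alpha$. Thus
\begin{equation}\label{cover}
\cE_\delta(\Lambda)\subset\bigcup\{\cE_\delta(\alpha):\alpha\text{ is a natural edge of }\Hull(\Lambda)\}.
\end{equation}

\begin{lem}\label{trap}
If $\Lambda$ is perfect, then for some $j\ge1$ the set
\[ \cA_j(\Lambda)=\{s:\ \sigma^ks\in\cE_{1/j}(f^k\Lambda)\text{ for all }k\ge j\} \]
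has positive measure.
\end{lem}
\begin{proof}
Set $D=2B/(\lambda-1)$. By Lemma~\ref{legal}, some $\Hull(f^{k_0}\Lambda)$ contains a legal segment that extends at least $D$ beyond an edge $e$ on each side. Since $f^{k_0}\Lambda$ is perfect, this segment lies between two branch points $u_{k_0},v_{k_0}$. Write them as medians of triples, and for $k\ge k_0$ let $u_k,v_k$ be the medians of the $f^{k-k_0}$-images of those triples.

By \eqref{bcc} and \eqref{median}, $f([u_k,v_k])$ lies in the $2B$-neighborhood of $[u_{k+1},v_{k+1}]$. So the image of a legal subsegment of $[u_k,v_k]$ lies in $[u_{k+1},v_{k+1}]$ once we trim $2B$ from each end. As $\lambda D-2B=D$, induction shows that $[u_k,v_k]$ contains a legal segment extending $D$ beyond $f^{k-k_0}(e)$ on each side. Also $d(u_{k+1},v_{k+1})\le\lambda d(u_k,v_k)+2B$, so $d(u_k,v_k)\le C_1\lambda^k$ for some $C_1$.

Choose $k_1>k_0$ and an edge $e'$ of $f^{k_1-k_0}(e)$ other than the first and last. The trajectories with $s_{k_0}=e$ and $s_{k_1}=e'$ have positive measure. For any of them and any $k\ge k_1$, the segment $f^{k-k_0}(e)$ lies in $\ell(\sigma^ks)\cap[u_k,v_k]$ and extends at least $\lambda^{k-k_1}$ beyond $s_k$ on each side. So any $j\ge\max(k_1,C_1\lambda^{k_1})$ will do.
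\end{proof}

\section{Actions of Cost One}\label{costone}

Let $G$ act freely on the right of $(W,m)$, preserving the measure, and let $\cR$ be the orbit relation. The measure will usually be infinite. This section is devoted to the following theorem.

\begin{thm}\label{recurrence}
Suppose $\cR|_Z$ is nonamenable and has cost one for some $Z\subset W$ of finite positive measure. Then there are a $G$-invariant set $W_0\subset W$ of positive measure and functions $h_n\in L^2(W)$ such that $h_n\to1$ almost everywhere on $W_0$ and
\[ \int_W|h_n(wg)-h_n(w)|^2\,dm(w)\longrightarrow0\qquad\text{for every }g\in G. \]
\end{thm}

Repeat the construction of $\TT$ with $W$ in place of $G$:
\[ \TT_W=(W\times T)/\{(wa,x)\sim(w,ax):a\in F\},\qquad f[w,x]=[wt,\tilde f(x)]. \]
The components of this forest correspond to the $F$-orbits in $W$. Each $w\in W$ gives an embedding $\iota_w:\TT\to\TT_W$, $[g,x]\mapsto[wg,x]$, which commutes with $f$ and satisfies $\iota_{wg}(y)=\iota_w(gy)$. Its image depends only on the orbit $wG$, and we call it a {\bf sheet}. Everything in Section~\ref{traj} is $G$-equivariant and so makes sense in each sheet.

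Choosing lifts to $T$ identifies the vertices and edges of $\TT_W$ with finitely many copies of $W$, one for each cell of $\Gamma$. We write $m$ for the resulting measure on cells. Invariance of $m$ gives the {\bf mass transport principle}: for a nonnegative Borel function $\theta$ on pairs of cells in a common sheet,
\[ \int\sum_y\theta(x,y)\,dm(x)=\int\sum_x\theta(x,y)\,dm(y). \]
In particular, a null set of cells misses almost every sheet. The trajectories of $\TT_W$ carry the measure
\[ \nu_W(\cA)=\int\nu(\cA\cap\{s_0=e\})\,dm(e), \]
which is Markov and, by mass transport, shift-invariant.

Fix a vertex $o\in T$ and identify $w\in W$ with the vertex $[w,o]$. If $O\subset W$ lies in one $F$-orbit, let $T_O$ be its convex hull in $\TT_W$ and $\partial O$ the set of ends on which it accumulates. Then $\Hull(\partial O)\subset T_O$. Since $f^k(w)$ is at distance $d(o,\tilde f^k(o))$ from $wt^k$, we have
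\begin{equation}\label{limit}
\partial(Ot^k)=f^k(\partial O)\qquad(k\ge0).
\end{equation}
Fix a Borel linear order on the vertices of $\TT_W$. For a vertex $v$ of $T_O$, let $\pi_O(v)$ be the least of the points of $O$ nearest to $v$. If $v'\in[v,\pi_O(v)]$ is a vertex, then $\pi_O(v')=\pi_O(v)$; so each fiber of $\pi_O$ is the vertex set of a subtree.

A graph in $\cR$ is {\bf horizontal} if each of its edges joins two points of one $F$-orbit. For such a graph $\Theta$, let $\cE_\delta(\Theta)$ be the union of the sets $\cE_\delta(\partial O)$ over the components $O$ of $\Theta$.

\begin{prop}\label{bound}
Every horizontal graph $\Theta$ satisfies $\nu_W(\cE_\delta(\Theta))\le 6C\,c(\Theta)/\delta$, where $C$ is the constant of Lemma~\ref{mass}.
\end{prop}
\begin{proof}
Assume $c(\Theta)<\infty$, so that the non-isolated vertices of $\Theta$ have finite measure. For each component $O$, collapse the fibers of $\pi_O$ in $T_O$ to obtain a tree with vertex set $O$. These trees form a graph $\Theta'$ that has no cycles and has the same components as $\Theta$. By Theorem~\ref{gab}(1), $c(\Theta')\le c(\Theta)$.

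Suppose $w\in O$ has finite degree $r\ge1$ in $\Theta'$. Then exactly $r$ edges of $T_O$ leave the fiber $\pi_O^{-1}(w)$. Every direction in $T_O$ leads to a point of $O$, and $w$ is the only such point in the fiber. So the fiber and these $r$ edges form a finite tree with at most $r+1$ vertices of valence one. The valences of its vertices of valence at least three add up to at most $3r$.

For a vertex $v$ of $\TT_W$, let $b(v)$ be the number of pairs $(O,\alpha)$ in which $\alpha$ is a natural edge of $\Hull(\partial O)$ with an endpoint at $v$. Sending one unit from $v$ to $\pi_O(v)$ for each such pair, we get
\[ \int b\,dm\le3\int\deg_{\Theta'}dm=6\,c(\Theta')\le6\,c(\Theta). \]
Next, for each such pair, let every edge $e\subset\alpha$ send $\nu(\cE_\delta(\alpha)\cap\{s_0=e\})$ to $v$. By \eqref{cover}, an edge $e$ sends at least $\nu(\cE_\delta(\Theta)\cap\{s_0=e\})$ in total. By Lemma~\ref{mass}, the vertex $v$ receives at most $Cb(v)/\delta$. Mass transport finishes the proof.
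\end{proof}

Nonamenability supplies perfect sets of ends. The argument is the usual one for ends of measured trees, which goes back to Adams \cite{Ada90}.

\begin{lem}\label{perfect}
Let $\Sigma$ be a horizontal graph on a set $Z\subset W$ of finite measure, and suppose the relation it generates is nonamenable. Then the components $O$ with $\partial O$ perfect cover a set of positive measure.
\end{lem}
\begin{proof}
First consider the components with $|\partial O|\le2$. If $\partial O$ is empty, then $O$ is finite. Otherwise, for $z\in O$, average over $\xi\in\partial O$ the uniform measures on the first $n$ vertices of the rays $[z,\xi)$, and push the result to $O$ by $\pi_O$. Rays to the same end eventually agree, so these measures show that the relation is amenable on the union of such components. Hence the components with $|\partial O|\ge3$ cover a set of positive measure.

In each of the latter, let every $z\in O$ send one unit to $\pi_O(v)$, where $v$ is the least of the branch points of $\Hull(\partial O)$ nearest to $z$. If $\xi\in\partial O$ is isolated, then all points of $O$ close enough to $\xi$ have the same nearest branch point, and some point receives infinite mass. Since $m(Z)<\infty$, this happens only on a null set.
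\end{proof}

\begin{prop}\label{sublinear}
Under the hypotheses of Theorem~\ref{recurrence}, there is a set $\cA$ of trajectories with $\nu_W(\cA)>0$ and
\[ \lim_{n\to\infty}\frac1n\,\nu_W\big(\cA\cup\sigma\cA\cup\cdots\cup\sigma^n\cA\big)=0. \]
\end{prop}
\begin{proof}
The cocycle $(z,zg)\mapsto p(g)$ on $\cR|_Z$ has nonamenable kernel. So for some finite symmetric set $Q\subset\ker p\setminus\{1\}$, the graph $\Sigma$ with edges $\{z,zg\}$, where $g\in Q$ and $z,zg\in Z$, generates a nonamenable relation. Replacing $Z$ by $Zt^i$ and $Q$ by $t^{-i}Qt^i$ for large $i$, we may assume $Q\subset F$. Then $\Sigma$ is horizontal. By Lemmas~\ref{perfect} and~\ref{trap}, there is a $j$ for which
\[ \cA=\bigcup\{\cA_j(\partial O): O\text{ is a component of }\Sigma\} \]
has positive measure. We keep $\Sigma$, $j$, and $\cA$ fixed and take any $\epsilon>0$. Give $G$ the word length for the generating set consisting of $t$ and a basis of $F$, so that $|p(g)|\le|g|$.

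\begin{claim*}
There are a graph $\Phi$ in $\cR|_Z$ with $c(\Phi)<2\epsilon$, a map $\rho:Z\to Z$, and an integer $M$ with the following property. Whenever $z,z'$ are adjacent in $\Sigma$, there is a $\Phi$-path from $\rho(z)$ to $\rho(z')$ all of whose vertices have the form $zg$ with $|g|\le M$.
\end{claim*}

By Theorem~\ref{gab}(2), there are a set $U\subset Z$ meeting every class of $\cR|_Z$ and a graph $\Phi_0$ generating $\cR|_U$ with $c(\Phi_0)<\epsilon$. Choose a Borel map $\rho_0:Z\to U$ that preserves each class. Call $z$ {\it good} if the ball $\{zg:|g|\le M_0\}$ contains $\rho_0(z)$ and, for each $\Sigma$-neighbor $z'$ of $z$, a $\Phi_0$-path from $\rho_0(z)$ to $\rho_0(z')$. For large $M_0$, the remaining {\it bad} points have measure less than $\epsilon/|Q|$. Let $\rho$ equal $\rho_0$ on good points and the identity on bad ones. To form $\Phi$, add to $\Phi_0$ the edge $\{\rho(z),\rho(z')\}$ for each edge $\{z,z'\}$ of $\Sigma$ with a bad endpoint, omitting loops. This adds less than $\epsilon$ to the cost, and the claim holds with $M=M_0+\max_{g\in Q}|g|$.

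\medskip
We now turn $\Phi$ into a horizontal graph $\Theta_N$. For every oriented edge $(y,yg)$ of $\Phi$ and every $0\le i\le N$, join $yt^i$ to $ygt^{i-p(g)}$ if these are distinct points of one $F$-orbit. By mass transport,
\[ c(\Theta_N)\le2(N+1)\,c(\Phi)\le4\epsilon(N+1). \]
Choose $k_0\ge\max(j,M)$ so that \eqref{merge} holds whenever $|g|\le M$ and $k\ge k_0$.

\begin{claim*}
If $k_0\le k\le N-M$, then $\sigma^k\cA\subset\cE_{1/j}(\Theta_N)$.
\end{claim*}

Let $O$ be an infinite component of $\Sigma$. For $z\in O$, write $\rho(z)=zg$ with $|g|\le M$ and set $\rho_k(z)=zgt^{k-p(g)}$. This point lies in $zt^kF$. Its distance from $zt^k$ in $\TT_W$ is bounded independently of $z$, since there are finitely many possibilities for $g$.

Suppose $z,z'\in O$ are adjacent, and let $zg_0,\ldots,zg_r$ be the path given by the first claim. The points $zg_it^{k-p(g_i)}$ all lie in $zt^kF$, and the exponents $k-p(g_i)$ lie in $[0,N]$. So consecutive points are equal or adjacent in $\Theta_N$. The first is $\rho_k(z)$, and the last is $\rho_k(z')$ because $z'\in zF$. Hence $\rho_k(O)$ lies in a single component $O'$ of $\Theta_N$. By \eqref{limit}, $f^k(\partial O)\subset\partial O'$, and therefore
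\[ \sigma^k\cA_j(\partial O)\subset\cE_{1/j}(f^k\partial O)\subset\cE_{1/j}(\partial O'). \]
Finite components contribute nothing to $\cA$, so this proves the claim.

\medskip
Take $N=n+k_0+M$. The second claim, shift-invariance, and Proposition~\ref{bound} give
\[ \nu_W\big(\cA\cup\cdots\cup\sigma^n\cA\big)\le24\,Cj\epsilon\,(n+k_0+M+1). \]
Divide by $n$, let $n\to\infty$, and then let $\epsilon\to0$.
\end{proof}

What remains is a standard argument about recurrent Markov chains.

\begin{proof}[Proof of Theorem~\ref{recurrence}]
Take $\cA$ from Proposition~\ref{sublinear}, and choose a set $Y$ of edges with $m(Y)<\infty$ such that $\cA'=\cA\cap\{s_0\in Y\}$ has positive measure. The points of $\cA'$ that never return to $\cA'$ form a set whose shifts are pairwise disjoint, and the proposition forces this set to be null. So almost every point of $\cA'$ returns infinitely often. Let $\cC^+$ and $\cC^-$ be the sets of trajectories that visit $Y$ at infinitely many positive times and infinitely many negative times, respectively. We have shown $\nu_W(\cC^+)>0$.

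Let $D_i$ consist of the $s\in\cC^+$ that have $s_0\in Y$ and visit $Y$ at exactly $i$ negative times. The first return map is a measure-preserving bijection $D_i\to D_{i+1}$. The $D_i$ are disjoint subsets of $\{s_0\in Y\}$, which has finite measure, so they are null. Their shifts cover $\cC^+\setminus\cC^-$. By symmetry, $\cC^+=\cC^-$ up to a null set.

Given $s_0=e$, the events $\cC^+$ and $\cC^-$ are independent. Their common conditional probability $r(e)$ is therefore $0$ or $1$ for almost every $e$, and $\cC^+=\{r(s_0)=1\}$ up to a null set. Since $\cC^+$ is shift-invariant, in almost every sheet we have $r(e)=r(e')$ whenever $e'\subset f(e)$. By Lemma~\ref{connected}, $r$ is constant on almost every sheet. The sheets with $r=1$ correspond to a $G$-invariant set $W_0$ of positive measure. Delete from $Y$ the edges in all other sheets.

Let $\eta_n(e)$ be the probability, given $s_0=e$, that $s_k\in Y$ for some $0\le k\le n$. Then $\eta_n$ increases to $1$ in the sheets over $W_0$. Put $d\hat m(e)=\mu(e)|e|\,dm(e)$, the distribution of $s_0$, and let $P\eta(e)$ denote the expectation of $\eta(s_1)$ given $s_0=e$. We have $\int\eta_n^2\,d\hat m\le(n+1)\hat m(Y)<\infty$. Moreover, $\eta_n=1$ on $Y$, and $P\eta_n=\eta_{n+1}\ge\eta_n$ off $Y$. Hence
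\[ \frac12\int\big(\eta_n(s_0)-\eta_n(s_1)\big)^2d\nu_W=\int\eta_n(\eta_n-P\eta_n)\,d\hat m\le\int_Y(1-P\eta_n)\,d\hat m\longrightarrow0. \]
For an edge $e$ of $\TT$, define $h_n^e\in L^2(W)$ by $h_n^e(w)=\eta_n(\iota_w(e))$. The last display shows that $\|h_n^e-h_n^{e'}\|_2\to0$ when $e'\subset f(e)$. By Lemma~\ref{connected}, the same holds for any two edges. As $h_n^{ge}(w)=h_n^e(wg)$, we may take $h_n=h_n^e$ for any fixed $e$.
\end{proof}

\section{Irreducible Monodromies}\label{irred}

We first carry the functions of Theorem~\ref{recurrence} across a coupling, by the familiar procedure of inducing and then averaging (compare \cite{Fur99}).

\begin{thm}\label{coamenable}
Let $\phi:F\to F$ be an infinite-order irreducible endomorphism and let $L$ be a countable group that is measure equivalent to $F*_\phi$. Then every nonamenable subgroup of $L$ with cost one is co-amenable in $L$.
\end{thm}
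\begin{proof}
Let $H\le L$ be such a subgroup and $(\Omega,m)$ a coupling of $L$ with $G=F*_\phi$. Choose a free p.m.p.\ action of $H$ with cost one and co-induce it to a p.m.p.\ action of $L$. Replace $\Omega$ by its product with this $L$-space, letting $G$ act trivially on the new factor. The action of $H$ on $\Omega/G$ is now an extension of the chosen action, so it is free and has cost one by Theorem~\ref{gab}(3). It follows that $G$ acts freely on $W=H\backslash\Omega$.

Choose fundamental domains for $H$ and $G$ whose intersection $Z$ has positive measure. Then $Z$ embeds in both $W$ and $\Omega/G$, and the two orbit relations agree on it. This relation on $Z$ is nonamenable and has cost one. Theorem~\ref{recurrence} provides a set $W_0$ and functions $h_n$, which we lift to $\Omega$.

Define $V_n(\omega):L/H\to\mathbb R$ by $V_n(\omega)(lH)=h_n(l^{-1}\omega)$, so that $V_n(l\omega)=lV_n(\omega)$. If $D_L$ is a fundamental domain for $L$, then
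\[ \int_{D_L}\|V_n(\omega)\|_2^2\,dm=\int_Wh_n^2\,dm<\infty,\qquad\int_{D_L}\|V_n(\omega g)-V_n(\omega)\|_2^2\,dm\longrightarrow0 \]
for every $g\in G$. After passing to a subsequence, $\|V_n(\omega g)-V_n(\omega)\|_2\to0$ for all $g$ and almost all $\omega\in\Omega$. The set $\Omega_0=LW_0$ is invariant under both groups, and $\liminf\|V_n(\omega)\|_2\ge1$ on it. Put $P_n(\omega)=V_n(\omega)^2/\|V_n(\omega)\|_2^2$, or $0$ if $V_n(\omega)=0$. For almost every $\omega\in\Omega_0$, this is eventually a probability measure on $L/H$, and $\|P_n(\omega g)-P_n(\omega)\|_1\to0$ for all $g$.

Let $D$ be a fundamental domain for $G$ in $\Omega_0$ and set $q_n=\int_DP_n\,dm$. Then $\|q_n\|_1\to m(D)$, which is positive and finite. For $l\in L$, the set $lD$ is another fundamental domain, so there is a measure-preserving bijection $D\to lD$ of the form $\omega\mapsto\omega g(\omega)$. By dominated convergence,
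\[ \|lq_n-q_n\|_1=\Big\|\int_{lD}P_n\,dm-\int_DP_n\,dm\Big\|_1\le\int_D\|P_n(\omega g(\omega))-P_n(\omega)\|_1\,dm\longrightarrow0. \]
Normalizing $q_n$ shows that $H$ is co-amenable.
\end{proof}

For the converse we use the same subgroups as Mutanguha, who showed that they have infinite index \cite[Section~4]{Mut21}. We need the stronger fact that they are not co-amenable.

\begin{prop}\label{reducible}
Let $\phi:F\to F$ be a minimal injective endomorphism with a noncyclic periodic proper free factor. Then $G=F*_\phi$ has a nonamenable subgroup of cost one that is not co-amenable.
\end{prop}
\begin{proof}
Let $A$ be the free factor, with $\phi^n(A)\le xAx^{-1}$. Put $\tau=t^nx$ and $H=\langle A,\tau\rangle$, which is nonamenable since it contains $A$. As $\tau^{-1}A\tau\le A$, the group $H\cap\ker p$ is the increasing union of the $\tau^iA\tau^{-i}$. Thus $\langle A,\tau^N\rangle$ has index $N$ in $H$, and Theorem~\ref{gab}(3) gives $N(\cost(H)-1)\le\rank(A)$ for all $N$. So $H$ has cost one.

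Next we show that the stabilizers for the action of $F$ on $G/H$ have rank less than $r=\rank(F)$. The $\phi$-preimage of a proper free factor is a free factor, by injectivity and the Kurosh subgroup theorem, and it is proper by minimality. The same then holds for all iterates of $\phi$. The stabilizer of $gH$ is the increasing union of the subgroups $F\cap(g\tau^i)A(g\tau^i)^{-1}$. Since $\tau^i\in t^{ni}F$, \eqref{merge} lets us write $g\tau^i=t^ky$ for large $i$, with $k\ge1$ and $y\in F$. The corresponding subgroup is the proper free factor $\phi^{-k}(yAy^{-1})$. An increasing sequence of free factors is eventually constant, so the stabilizer is a proper free factor, possibly trivial.

Consider the Schreier graph of $G/H$ with respect to a basis of $F$. Each component has fundamental group of rank at most $r-1$. So a finite connected induced subgraph with $v$ vertices has at most $v+r-2$ edges, and the number of edges leaving it is at least
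\[ 2rv-2(v+r-2)=2v+2(r-2)(v-1)\ge2v. \]
Summing over components gives the same bound for every finite set of vertices. Hence there are no F\o lner sets.
\end{proof}

These two results combine into a characterization of irreducibility.

\begin{thm}\label{char}
Let $\phi:F\to F$ be a minimal injective endomorphism with no periodic cyclic free factor. The following are equivalent:
\begin{enumerate}
\item $\phi$ is irreducible;
\item in every countable group measure equivalent to $F*_\phi$, all nonamenable subgroups of cost one are co-amenable;
\item in $F*_\phi$, all nonamenable subgroups of cost one are co-amenable.
\end{enumerate}
\end{thm}
\begin{proof}
Having no periodic cyclic free factor, $\phi$ is infinite-order. So (1) implies (2) by Theorem~\ref{coamenable}, and (3) is a special case of (2). If $\phi$ is reducible, then it has a periodic proper free factor. This factor is noncyclic by hypothesis, and (3) fails by Proposition~\ref{reducible}.
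\end{proof}

Condition (2) for one mapping torus gives condition (3) for any measure equivalent one. This proves the main result.

\begin{thm}\label{main}
Let $\phi:F\to F$ and $\psi:F'\to F'$ be minimal injective endomorphisms with no periodic cyclic free factors, and assume that $F*_\phi$ and $F'*_\psi$ are measure equivalent. Then $\phi$ is irreducible if and only if $\psi$ is.
\end{thm}

\begin{cor}\label{hyp}
Let $\phi$ and $\psi$ be minimal injective endomorphisms with measure equivalent mapping tori. Assume that the mapping tori are both word-hyperbolic, or that they are quasi-isometric. Then $\phi$ is irreducible and atoroidal if and only if $\psi$ is.
\end{cor}
\begin{proof}
Suppose $\phi$ is irreducible and atoroidal. Its mapping torus is word-hyperbolic by Theorem~\ref{known}(2), so under either assumption both mapping tori are. Neither group then contains a Baumslag--Solitar subgroup, so no iterate of $\phi$ or $\psi$ sends a nontrivial element to a conjugate of one of its powers. Thus $\psi$ is atoroidal and Theorem~\ref{main} applies.
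\end{proof}

\section{Quasi-Isometries and Atoroidality}\label{qi}

Mutanguha conjectured that being irreducible and atoroidal is a quasi-isometry invariant of free-by-cyclic groups \cite{Mut21}. We do not prove this conjecture, since a quasi-isometry does not in general provide a coupling with an invariant measure. Corollary~\ref{hyp} does show that the two groups in a counterexample could not be measure equivalent. In particular, the conjecture holds for mapping tori that act properly and cocompactly by isometries on one proper geodesic metric space, as they are then lattices in its isometry group.

We also do not know whether being atoroidal is itself a measure equivalence invariant of mapping tori. The analogous statement for $3$-manifolds is false, because closed and cusped hyperbolic $3$-manifolds have measure equivalent fundamental groups. Without any assumption on cyclic subgroups, Theorem~\ref{coamenable} and Proposition~\ref{reducible} still give the following: if $\phi$ is irreducible and infinite-order, $\psi$ is minimal, and their mapping tori are measure equivalent, then every periodic proper free factor of $\psi$ is cyclic.

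\appendix
\section{}\label{app}

We prove the two lemmas left over from Section~\ref{defs}. The first is the train track version of a known property of aperiodic primitive substitutions \cite{DHS99}, and we follow the usual argument.

\begin{proof}[Proof of Lemma~\ref{spacing}]
Call an oriented edge path in $\Gamma$ a {\it leaf segment} if it occurs in $f_0^n(e)$ for some oriented edge $e$ and some $n$. By primitivity, each leaf segment extends in both directions to a longer one. Also, there is an $n_0$ such that every leaf segment with two edges occurs, up to orientation, in every $f_0^{n_0}(e)$. A leaf segment with $r$ edges lies in the $f_0^i$-image of one with two edges, for some $i$ with $\lambda^i$ comparable to $r$. It therefore occurs, up to orientation, in every $f_0^{i+n_0}(e)$. So there is a constant $K_0\ge1$ such that each leaf segment with $r$ edges occurs, up to orientation, in each leaf segment with at least $K_0r$ edges.

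Suppose the lemma fails for $K=2K_0$. Then some leaf segment with at least $2K_0q$ edges has period $q$. Let $N(r)$ be the number of leaf segments with $r$ edges. The previous paragraph gives $N(2q)\le2q$. Since $N$ is nondecreasing and $N(1)\ge2$, we have $N(r+1)=N(r)$ for some $r$. So each leaf segment with $r$ edges extends uniquely in both directions. The bi-infinite paths all of whose finite subpaths are leaf segments thus form a finite nonempty set of periodic lines, and $f_0$ maps this set to itself.

Some iterate $f_0^n$ preserves one of these lines, which it stretches by $\lambda^n$. Hence there is a nontrivial $a\in F$, not a proper power, such that $\phi^n(a)$ is conjugate to $a^k$ with $|k|=\lambda^n>1$. This cannot happen when $\phi$ is an automorphism. Nor can it happen when $G$ is word-hyperbolic, since $a$ would be conjugate to $a^k$ in $G$. This contradicts Theorem~\ref{known}(2).
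\end{proof}

\begin{proof}[Proof of Lemma~\ref{legal}]
We treat the two cases of Theorem~\ref{known}(2) separately.

Suppose first that $G$ is word-hyperbolic and that the legal segments in the trees $\Hull(f^k\Lambda)$ have bounded length. Take two triples in $\Lambda$ and let $u_k,v_k$ be the medians of their $f^k$-images. Applying $f$ and tightening does not increase the number of illegal turns in a segment. By \eqref{median}, the number of illegal turns in $[u_k,v_k]$ therefore grows by a bounded amount at each step. So $d(u_k,v_k)=O(k)$.

Form a graph $X$ from $\TT$ by joining each vertex $x$ to $f(x)$ with an edge of length one. It is connected and $G$ acts on it freely and cocompactly, so it is hyperbolic. The height $[g,x]\mapsto p(g)$ extends to a $1$-Lipschitz function on $X$. Along each of the sequences $(u_k)$ and $(v_k)$, the height increases by one at every step, and the steps have length at most $B+1$. So both are quasi-geodesic rays, with constants depending only on $B$.

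The path $[u_k,v_k]$ has length $O(k)$ and stays at distance at least $k$ from $u_0$ in $X$. A geodesic of $X$ with the same endpoints lies in an $O(\log k)$-neighborhood of this path \cite[III.H.1.6]{BrH99}. Hence the two rays converge to the same boundary point. By stability of quasi-geodesics, for large $k$ the point $u_k$ is uniformly close to some $v_{k'}$, and comparing heights bounds $|k-k'|$. There are finitely many $G$-orbits of pairs of vertices within a given distance in $X$. We conclude that $d(u_k,v_k)\le R$ for all large $k$, where $R$ does not depend on the triples.

Now take any $n\ge3$ points of $\Lambda$. For large $k$, all branch points of the hull of their $f^k$-images lie in one ball of radius $R$ in $\TT$. This bounds $n$ in terms of $R$ and $\Gamma$, which is absurd because $\Lambda$ is infinite.

\medskip
Suppose next that $\phi$ is induced by a pseudo-Anosov on a compact surface $S$. Give $S$ a hyperbolic metric with geodesic boundary, and identify the lines of $T$ with the bi-infinite geodesics of the universal cover $\tilde S$. Let $\cL^+$ and $\cL^-$ be the attracting and repelling geodesic laminations. We use the following facts from Nielsen--Thurston theory (\cite{CB88}; see also \cite[Part~I, Section~2]{HM20}).
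\begin{itemize}
\item Both laminations are minimal. Their complementary regions are ideal polygons and crowns around boundary components. Only finitely many leaves in $\tilde S$ share an endpoint.
\item If a geodesic crosses $\cL^-$ transversely, then the geodesics representing its forward iterates accumulate on $\cL^+$. This applies to every nonperipheral closed geodesic.
\end{itemize}
A long path $f_0^n(e)$ crosses some oriented edge twice, so $\Gamma$ contains a legal loop. Its iterates are legal and grow in length, so it is nonperipheral and they accumulate on $\cL^+$. A limit of legal lines is legal. Thus the leaves of $\cL^+$ are legal lines in $T$.

After translating, we may regard $\Lambda$ as a set of ends of $T$. Fix $\xi\in\Lambda$. A geodesic from $\xi$ that does not cross the lift of $\cL^-$ is either a leaf or lies in a complementary region. There are countably many such regions, each with countably many points at infinity. So there are only countably many such geodesics. As $\Lambda$ is uncountable, some line of $\Hull(\Lambda)$ crosses $\cL^-$. Its tightened iterates lie in the trees $\Hull(f^k\Lambda)$ and accumulate on $\cL^+$, so they contain arbitrarily long legal segments.
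\end{proof}

\end{document}
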